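\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\Occ}{\mathit{Occ}}
\newcommand{\shcov}{\textsc{MinCover}}
\newcommand{\allcov}{\textsc{AllCovers}}
\newcommand{\Levels}{\textsc{Levels}}
\newcommand{\defproblemq}[3]{
\begin{center}\noindent\fbox{\begin{minipage}{0.85\textwidth}
\textsc{#1}\par\smallskip\noindent\textbf{Input:} #2\par\smallskip\noindent\textbf{Query:} #3
\end{minipage}}\end{center}}

\begin{document}
\title{Optimal Internal Quasiperiod Queries in $\Oh(n)$ Bits}
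\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An internal quasiperiod query asks for the covers of a factor of a fixed text. For a text of length $n$ over an alphabet of size $\sigma$, we give a data structure that returns the shortest cover in $\Oh(1)$ time and all covers in $\Oh(1)$ time per arithmetic sequence of the output. It occupies $\Oh(n)$ \emph{bits}, whatever the alphabet, and does not access the text. It is built deterministically in $\Oh(n/\log_\sigma n)$ time. All these bounds are optimal. The previous solution needs $\Oh(n\log n)$ words and preprocessing time, and at least logarithmic time per query. Our method also supports these queries on a fully dynamic text, in $\Oh(\log^2 n)$ time per operation with high probability.
\end{abstract}

\section{Introduction}
A string $C$ is a \emph{cover}, or \emph{quasiperiod}, of a string $S$ if every position of $S$ lies in an occurrence of $C$. For example, $aba$ is a cover of $abaababa$. Classical linear-time algorithms find the shortest cover~\cite{AFI}, all covers~\cite{MS}, and the shortest and longest covers of all prefixes~\cite{Bre,LS}. Logarithmic working space suffices to find all covers in linear time~\cite{BG}. Radoszewski and Zuba~\cite{RZ} compute all covers of a packed string of length $n$ over an alphabet of size $\sigma$ in $\Oh(n/\log_\sigma n)$ time. They also give a structure of $\Oh(n(\log\sigma+\log\log n))$ bits that returns the shortest cover of any \emph{prefix} in constant time.

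Internal queries~\cite{KRRW} concern arbitrary factors of a preprocessed text. We write $\shcov(S)$ for the length of the shortest cover of $S$ and $\allcov(S)$ for the set of lengths of all its covers.

\defproblemq{Internal quasiperiod queries}{A text $T$ of length $n$}{Given $i\le j$, return $\shcov(S)$ or $\allcov(S)$ for $S=T[i\dd j]$}

The problem is due to Crochemore, Iliopoulos, Radoszewski, Rytter, Straszy\'nski, Wale\'n and Zuba~\cite{IQQ}. With $\Oh(n\log n)$ words of space and $\Oh(n\log n)$ preprocessing time, they answer the two queries in $\Oh(\log n\log\log n)$ and $\Oh(\log n(\log\log n)^2)$ time, respectively. The set $\allcov(S)$ is reported as $\Oh(\log n)$ arithmetic sequences. As noted in~\cite{RZ}, the weighted ancestor structure of Belazzougui et al.~\cite{BKPR} saves a factor of $\log\log n$ in both query times. These are the best published bounds known to us. For changing texts, Mitani et al.~\cite{MMSH} compute the shortest cover after a single edit that is then undone. The fully dynamic case is left open in~\cite{MMSH,RZ}.

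\paragraph{\bf Our results.}
We obtain optimal space, preprocessing time and query times simultaneously (Theorem~\ref{main} and Proposition~\ref{lower}). In the table, $\rho(S)=\Oh(\log n)$ is the least number of arithmetic sequences whose union is $\allcov(S)$.
\begin{center}
\begin{tabular}{l|cccc}
 & space in bits & preprocessing & $\shcov$ & $\allcov$\\\hline
\cite{IQQ} & $\Oh(n\log^2 n)$ & $\Oh(n\log n)$ & $\Oh(\log n\log\log n)$ & $\Oh(\log n(\log\log n)^2)$\\
\cite{IQQ} with \cite{BKPR} & $\Oh(n\log^2 n)$ & $\Oh(n\log n)$ & $\Oh(\log n)$ & $\Oh(\log n\log\log n)$\\
this paper & $\Oh(n)$ & $\Oh(n/\log_\sigma n)$ & $\Oh(1)$ & $\Oh(\rho(S))$
\end{tabular}
\end{center}
The text can be discarded after preprocessing, and for a non-constant alphabet the structure is asymptotically smaller than the text. The space bound improves on~\cite{RZ} even for prefixes. In constant time we can also test a given cover length and find the longest proper cover. Finally, we support the queries under insertions, deletions and substitutions in $\Oh(\log^2 n)$ time per operation with high probability (Theorem~\ref{dynamic}).

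\paragraph{\bf Our approach.}
Consider $T=a^{t_0}ba^{t_1}b\cdots ba^{t_r}$. The string $a^uba^v$ covers a factor containing all the letters $b$ exactly when
\[u\le\min(t_0,\dots,t_{r-1}),\qquad v\le\min(t_1,\dots,t_r),\qquad u+v\ge\max(t_1,\dots,t_{r-1}).\]
Three numbers thus describe all these covers, however large $r$ is. Our main combinatorial lemma shows that this is typical. Fix a length scale $\tau$ and two windows of length $\Oh(\tau)$, at any distance. The covers of length $\Theta(\tau)$ of all factors that start in one window and end in the other are described by $\Oh(1)$ polygons, if highly periodic covers are set aside. The latter are recovered from labels on the polygons.

As with the seeds used in~\cite{IQQ}, descriptions of adjacent ranges can be composed. Ours have constant size, and a local description at scale $2^k$ takes $\Oh(k+1)$ bits. This leads to $\sum_k\Oh((k+1)n/2^k)=\Oh(n)$ bits in total. To avoid inspecting every scale at query time, we move both ends of the factor close to one of its inner positions. So few essentially different situations then remain that we can tabulate them all.

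\section{Preliminaries}
We use the word RAM with words of $\Theta(\log n)$ bits, and assume that $n$ exceeds a suitable constant. The text $T$ is over $[0\dd\sigma)$, where $2\le\sigma\le n^{\Oh(1)}$, and is packed into $\Oh(n/\log_\sigma n)$ words. Positions are numbered from $0$, and $T[x\dd y)=T[x\dd y-1]$. All intervals consist of integers. The \emph{level} of a length $\ell$, or of a string of that length, is $\lfloor\log_2\ell\rfloor$. A \emph{cell} of level $k$ is an interval $[c\dd c+2^k)$ with $c$ divisible by $2^k$.

The shortest period of $U$ is denoted by $\per(U)$. We call $U$ \emph{periodic} if $|U|\ge2\per(U)$, and \emph{lean} if $|U|<3\per(U)$. A periodic string is covered by its longest proper border, so a shortest cover is always lean.

\begin{observation}\label{per}
\begin{enumerate}[(a)]
\item Distinct occurrences of $U$ start at least $\per(U)$ apart. Consecutive occurrences that are at most $|U|/2$ apart are exactly $\per(U)$ apart.
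\item Every factor of $U$ of length at least $2\per(U)$ has shortest period $\per(U)$.
\item Let $U'$ be $U$ extended by one letter at either end. If $p$ is a period of $U$ but not of $U'$, then $\per(U')>|U|-p$.
\end{enumerate}
\end{observation}
Parts (a) and (b) are standard consequences of the periodicity lemma~\cite{FW}. For (c), if $U'=Ua$ had a period $q\le|U|-p$, then $a=U[|U|-q]=U[|U|-q-p]=U[|U|-p]$, a contradiction.

\subsection{Internal Pattern Matching}
An \emph{LCE query} returns the length of the longest common prefix, or suffix, of two factors of $T$. An \emph{IPM query} returns the occurrences of a factor $X$ in a factor $Y$ with $|Y|<2|X|$, as an arithmetic sequence.

\begin{lemma}[\cite{KK,KRRW}]\label{ipm}
After deterministic $\Oh(n/\log_\sigma n)$-time preprocessing, LCE and IPM queries take $\Oh(1)$ time.
\end{lemma}

With $\Oh(1)$ such queries we can test whether a factor $U$ is periodic and, if so, find $\per(U)$. To do so, locate the second occurrence in $U$ of its prefix of length $\lceil|U|/2\rceil$ and verify the resulting period. Our static structure uses Lemma~\ref{ipm} only during construction.

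\subsection{Ranges and Small Sets}
We need a simple case of the range product technique of Yao~\cite{Yao} and of Alon and Schieber~\cite{AS}.

\begin{lemma}\label{ranges}
In a sequence of $N\le n$ segments one can select $\Oh(N\log\log n)$ ranges such that each is a single segment or a concatenation of two shorter selected ranges, and any range splits in $\Oh(1)$ time into at most four selected ranges.
\end{lemma}
\begin{proof}
Form blocks of $2^{\lceil\log\log n\rceil}$ segments. Select all prefixes and suffixes of every dyadic interval within a block. In every larger dyadic interval, select the prefixes and suffixes that consist of whole blocks.
\end{proof}

A fusion tree~\cite{FrW} on $\Oh(\log n)$ integers of $\Oh(\log n)$ bits is built in $\log^{\Oh(1)}n$ time and returns the rank of any integer among them in $\Oh(1)$ time. The lowest and highest set bits of a word are found in $\Oh(1)$ time by table lookup.

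\subsection{Constant-Size Arithmetic}
By a \emph{formula} we mean a first-order formula over $(\mathbb Z,+,<)$ that does not depend on the input.

\begin{lemma}\label{presburger}
Let $\varphi(\bar u,\bar v)$ be a formula. Given a tuple $\bar u$ of $\Oh(\log n)$-bit integers, we can decide in $\Oh(1)$ time whether there is a solution $\bar v$. If the set of solutions is finite and non-empty, we can find the lexicographically least one in $\Oh(1)$ time.
\end{lemma}
\begin{proof}
By Presburger's quantifier elimination (see~\cite{Coo}), every formula is equivalent to a fixed Boolean combination of linear inequalities and congruences with constant moduli. This proves the first statement. For the second, eliminate the quantifiers from ``$t$ is the $r$th coordinate of the least solution'', and let $M$ be a common multiple of the moduli. The value $t$ is unique, so some inequality has different truth values at $t$ and $t+M$. It suffices to try the integers within distance $M$ of the root of each inequality.
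\end{proof}

\section{Internal Covers of a Given Level}
Fix a level $k$ and let $\tau=2^k$. A \emph{window} is an interval of length $\Oh(\tau)$.

A \emph{match} is a triple $(x,z,\ell)$, with $\tau\le\ell<2\tau$, such that $T[x\dd x+\ell)$ and $T[z\dd z+\ell)$ are occurrences of the same lean string $C$. It is a \emph{link} if moreover $x\le z$ and $C$ covers $T[x\dd z+\ell)$.

Every link has a \emph{label}, defined as follows. List the starting positions of all occurrences of $C$ in $[x\dd z]$. Cut the list into \emph{groups} wherever the \emph{gap}, that is, the difference of consecutive positions, exceeds $\ell/2$. The \emph{span} of a group is its last position minus its first. The label is $(p,f,\mu,g)$, where $f$ and $g$ are the spans of the first and last group, and $\mu$ is the least span of the other groups. If there are no other groups, then $\mu=\infty$, encoded as $-1$. The number $p$ is the common value $\per(C)$ of the gaps inside groups, or $0$ if all groups are singletons.

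A \emph{region} is a set
\[\{(x,y): x\in I_1,\ y\in I_2,\ y-x\in I_3\},\]
where $I_1,I_2,I_3$ are intervals. A \emph{piece} with \emph{shift} $s$ is a set $\{(x,x+s,y-x):(x,y)\in G\}$, where $G$ is a region. In a \emph{labelled piece} all triples carry the same label. Each of these objects is specified by $\Oh(1)$ integers.

\subsection{Structure of Matches}
\begin{lemma}[Cores]\label{cores}
Let $X$ be a window. The pairs $(x,y)$ such that $x\in X$ and $T[x\dd y)$ is lean and of level $k$ form a union of $\Oh(1)$ regions. Each region has a \emph{core} $P=T[x_0\dd y_0)$ such that $\per(P)>\tau/3$ and all its pairs satisfy
\[x\le x_0,\qquad y_0\le y,\qquad y-x\le|P|+\tau/32.\]
The regions and cores are computable in $\Oh(1)$ time with $\Oh(1)$ LCE and IPM queries.
\end{lemma}
\begin{proof}
Cut the ranges of $x$ and $y$ into intervals of at most $\lfloor\tau/64\rfloor+1$ integers. This gives $\Oh(1)$ boxes. Consider a box that contains pairs with $\ell=y-x\in[\tau\dd2\tau)$, and restrict it to these pairs. Let $P_0=T[x_1\dd y_1)$, where $x_1$ is the right end of its $x$-interval and $y_1$ is the left end of its $y$-interval. Then $|P_0|\ge\ell-\tau/32>2\ell/3$ for every pair.

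If $P_0$ is not periodic, then $\per(P_0)>\ell/3$. All the factors are lean, and $P_0$ is a core.

Otherwise let $p=\per(P_0)$, and let $T[\alpha\dd\beta)$ be the maximal extension of $P_0$ with period $p$. We split the box into three regions. If $\alpha\le x$ and $y\le\beta$, the factor has shortest period $p$ and is lean exactly when $\ell<3p$. If there is such a lean factor, then $p>\tau/3$ and $P_0$ is a core. For $x<\alpha$ take the core $T[\alpha-1\dd y_1)$. For $x\ge\alpha$ and $y>\beta$ take $T[x_1\dd\beta+1)$. By Observation~\ref{per}(c), these two cores have shortest period greater than $|P_0|/2>\ell/3$, so all factors in their regions are lean.
\end{proof}

\begin{lemma}[Matches]\label{matches}
For windows $X$ and $Z$, the matches with $x\in X$ and $z\in Z$ form a union of $\Oh(1)$ pieces. They are computable in $\Oh(1)$ time with $\Oh(1)$ LCE and IPM queries.
\end{lemma}
\begin{proof}
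Take a region from Lemma~\ref{cores}. A match with $z=x+s$ gives an occurrence of the core at $x_0+s$, within distance $\tau$ of $Z$. As $\per(P)>\tau/3$, there are $\Oh(1)$ such occurrences, and $\Oh(1)$ IPM queries find them. For each $s$, two LCE queries turn the equality $T[x\dd y)=T[x+s\dd y+s)$ into a lower bound on $x$ and an upper bound on $y$. Adding the condition $x+s\in Z$ gives a piece.
\end{proof}

\subsection{Structure of Links}
The next lemma is the basis of all our results. Its bound does not depend on the distance between the windows.

\begin{lemma}[Links]\label{links}
For windows $X$ and $Z$, the labelled links with $x\in X$ and $z\in Z$ form a union of $\Oh(1)$ labelled pieces.
\end{lemma}
\begin{proof}
If $\tau<64$, there are only $\Oh(1)$ triples, so let $\tau\ge64$. By Lemmas~\ref{cores} and~\ref{matches}, we may fix a region $G$ with core $P=T[x_0\dd y_0)$ and a shift $s\ge0$. For $x\le x_0$ and $y\ge y_0$ put
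\[\Occ(x,y)=\{t\in[0\dd s]: T[x\dd y)\text{ occurs at }x+t\}.\]
Then $\Occ(x,y)=\Occ(x,y_0)\cap\Occ(x_0,y)$. Call $(x,y)\in G$ \emph{good} if $(x,x+s,y-x)$ is a link. This means that $s\in\Occ(x,y)$ and that no gap of $\Occ(x,y)$ exceeds $y-x$.

\begin{claim}\label{fewsets}
The sets $\Occ(x,y_0)$ and $\Occ(x_0,y)$ take $\Oh(1)$ values as $(x,y)$ ranges over the good pairs.
\end{claim}
\begin{proof}
For $t\in\Occ(x_0,y_0)$, let $\ext(t)$ be the length of the longest common suffix of $T[0\dd x_0)$ and $T[0\dd x_0+t)$. Thus
\begin{equation}\label{threshold}
\Occ(x,y_0)=\{t\in\Occ(x_0,y_0):\ext(t)\ge x_0-x\}.
\end{equation}
Let $B$ be the prefix of $P$ of length $\tau/4$, and let $d=\per(B)$.

Consider a good pair $(x,y)$. Call $t\in\Occ(x_0,y_0)$ \emph{stray} if $\ext(t)<x_0-x$. A stray $t$ lies strictly between consecutive elements $u<w$ of $\Occ(x,y)$, and $x+w\le y+u$. We call $h=t-u$ its \emph{offset}. Since $w-t\ge\per(P)>\tau/3$,
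\[0<h<y-x-\tau/3<|P|-|B|.\]
Hence $T[x+t\dd x_0+t+|B|)$ lies inside the occurrence $T[x+u\dd y+u)$ of $T[x\dd y)$, and
\begin{equation}\label{copy}
T[x+t\dd x_0+t+|B|)=T[x+h\dd x_0+h+|B|).
\end{equation}
It follows that $B$ occurs at $x_0+h$ and that \emph{the offset determines $\ext(t)$}. We now count offsets, which all lie in $[1\dd2\tau)$.

\smallskip\noindent\emph{Case 1: $d>\tau/8$.} Take a good pair $(x,y)$ with the least $x$. Distinct offsets differ by at least $d$, so there are $\Oh(1)$ of them. Therefore $\ext$ takes $\Oh(1)$ values below $x_0-x$. By~\eqref{threshold}, $\Occ(x',y_0)$ takes $\Oh(1)$ values for $x'\in[x\dd x_0]$.

\smallskip
In the remaining cases $d\le\tau/8$. Let $T[\alpha\dd\beta)$ be the maximal extension of $T[x_0\dd x_0+|B|)$ with period $d$. We have $\beta<y_0$, because $\per(P)>d$. We treat the good pairs with $x<\alpha$ and those with $x\ge\alpha$ separately.

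\smallskip\noindent\emph{Case 2: $d\le\tau/8$ and $x<\alpha$.} Take such a good pair with the least $x$. For $x'\in[x\dd\alpha)$, only shifts $t\in\Occ(\alpha-1,y_0)$ can belong to $\Occ(x',y_0)$. If such a $t$ is stray, then by~\eqref{copy} the string $Q=T[\alpha-1\dd x_0+|B|)$ occurs at $\alpha-1+h$. Observation~\ref{per}(c) gives $\per(Q)>\tau/8$. So these shifts have $\Oh(1)$ offsets, and $\Occ(x',y_0)$ takes $\Oh(1)$ values for $x'\in[x\dd\alpha)$.

\smallskip\noindent\emph{Case 3: $d\le\tau/8$ and $x\ge\alpha$.} Again take such a good pair with the least $x$. The prefix $Q'=T[x_0\dd\beta]$ of $P$ has $\per(Q')>\tau/8$. Let $t$ be stray. If $\beta+h<y$, the occurrence of $Q'$ at $x_0+t$ lies inside $T[x+u\dd y+u)$. Then $Q'$ occurs at $x_0+h$, which leaves $\Oh(1)$ such offsets.

Suppose that $\beta+h\ge y$. Then $x+w\le y+u\le\beta+t<\beta+w$. So position $\beta+t$ belongs to $T[x+w\dd\beta+w)=T[x\dd\beta)$, which has period $d$. But $T[\beta+t]\ne T[\beta+t-d]$, since $Q'$ occurs at $x_0+t$. This forces $\beta+t-d<x+w\le y+u$, and therefore
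\[y-\beta\le h<y-\beta+d.\]
Occurrences of $B$ are at least $d$ apart, so at most one offset is of this kind. As before, $\Occ(x',y_0)$ takes $\Oh(1)$ values for $x'\in[x\dd x_0]$.

\smallskip
The argument for $\Occ(x_0,y)$ is the mirror image. It uses the suffix of $P$ of length $\tau/4$ and the offset $w-t$.
\end{proof}

The set $\Occ(x,y_0)$ is monotone in $x$, so it takes each of its values on an interval. The same holds for $\Occ(x_0,y)$. By Claim~\ref{fewsets}, the good pairs lie in $\Oh(1)$ rectangles, on each of which $\Occ(x,y)$ is a fixed set $O$ containing $s$. A pair of $G$ in such a rectangle is good exactly when $y-x$ is at least the largest gap of $O$.

By Observation~\ref{per}(a), a gap of at most $(y-x)/2$ must be a smallest gap of $O$. So the label depends only on $O$ and on whether $y-x$ is at least twice the smallest gap. Each rectangle thus contributes at most two labelled pieces.
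\end{proof}

\subsection{Summaries and Their Composition}
For integers $a\le b$, the \emph{summary} $R_k(a,b)$ is the set of labelled links $(x,z,\ell)$ of level $k$ with
\[a\in[x\dd x+\ell)\quad\text{and}\quad b\in[z\dd z+\ell).\]
By Lemma~\ref{links}, it is a union of at most $K$ labelled pieces, for an absolute constant $K$.

\begin{observation}\label{read}
The factor $T[i\dd j]$ has a lean cover of length $\ell$ and level $k$ if and only if $(i,j+1-\ell,\ell)\in R_k(i,j)$. The shift of a piece determines $\ell$. So there are at most $K$ such covers, and they are read from the summary, with their labels, in $\Oh(1)$ time.
\end{observation}

We store only \emph{tight} pieces, in which every endpoint of $I_1,I_2,I_3$ is attained. Suppose that a finite set is defined by a formula from $\Oh(1)$ given integers, and is known to be a union of at most $K$ (labelled) pieces. We can test whether it is empty. If it is not, the statement ``these $K$ tight pieces, possibly repeated, have this set as their union'' is a formula with a finite, non-empty set of solutions. Lemma~\ref{presburger} finds one in $\Oh(1)$ time. We call this step \emph{normalization}. It keeps representations from growing under repeated composition.

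\begin{lemma}[Composition]\label{compose}
For $a\le b\le c$, we have $(x,z,\ell)\in R_k(a,c)$ if and only if $(x,w,\ell)\in R_k(a,b)$ and $(w,z,\ell)\in R_k(b,c)$ for some $w$. The summary $R_k(a,c)$ is computable from the other two in $\Oh(1)$ time.
\end{lemma}
\begin{proof}
Two such links concatenate to a link. Conversely, $b$ is a position of $T[x\dd z+\ell)$, so it is covered by an occurrence starting at some $w\in[x\dd z]$.

In the concatenation, the last group of the first link merges with the first group of the second, and their spans add up. The other groups do not change. Also, a link $(x,w,\ell)$ has a single group exactly when $f=w-x$. Hence the new label is obtained by additions and comparisons. So $R_k(a,c)$ is defined by a formula, and we normalize it.
\end{proof}

For a cell $I=[c\dd c+\tau)$ of level $k$, let $N(I)$ be the set of matches of level $k$ with $x,z\in[c-2\tau\dd c+\tau]$. We store it as $\Oh(1)$ tight pieces, with positions relative to $c$, in a fixed-length field of $\Oh(k+1)$ bits.

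\begin{lemma}[Short ranges]\label{short}
For $c\le a\le b\le c+\tau$, the summary $R_k(a,b)$ is computable from $N(I)$ in $\Oh(1)$ time.
\end{lemma}
\begin{proof}
A link $(x,z,\ell)\in R_k(a,b)$ has $c-2\tau<x\le z\le c+\tau$. The occurrences that define it and its label are the positions $t\in[x\dd z]$ with $(x,t,\ell)\in N(I)$. They are more than $\tau/3$ apart, so there are at most nine of them. Hence $R_k(a,b)$ is defined by a formula, and we normalize it.
\end{proof}

\subsection{Storing All Summaries in $\Oh(n)$ Bits}
Let $\lambda=2^\kappa$ be the least power of two that is at least $\log^\gamma n$. The constant $\gamma\ge2$ is fixed in the proof of Lemma~\ref{large}. Levels below $\kappa=\Oh(\log\log n)$ are \emph{small}, and the others are \emph{large}.

The \emph{record} of a range $[a\dd b]$ consists of $b-a$ and the summaries $R_k(a,b)$ of all small levels, with positions relative to $a$. It takes $\Oh(\kappa)$ words. Its \emph{sketch} is obtained by dropping $b-a$ and the labels, and measuring $z$ from $b$ instead of from $a$. All numbers in a sketch are $\Oh(\lambda)$ in absolute value, so it has $\Oh(\kappa^2)$ bits however long the range is. We keep the sketch with each record.

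\begin{lemma}\label{store}
There is a structure of $\Oh(n)$ bits, constructible in $\Oh(n/\log_\sigma n)$ time, which supports the following in $\Oh(1)$ time for any positions $a\le b$, without access to $T$:
\begin{enumerate}[(a)]
\item find $a=a_0\le\dots\le a_q=b$, with $q=\Oh(1)$, and pointers to the records of all ranges $[a_{t-1}\dd a_t]$;
\item compute $R_k(a,b)$ for a given level $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Large levels.} For each large level $k$ we store $N(I)$ for all its cells. We also store the summaries of the ranges that Lemma~\ref{ranges} selects, where the segments join consecutive multiples of $2^k$. By Lemmas~\ref{matches}, \ref{compose} and~\ref{short}, this takes $\Oh(n\log\log n/\lambda)$ time and words over all large levels. A query composes at most two short ranges and four selected ones.

For small levels, (b) follows from (a) by composition. It remains to prove (a).

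\smallskip\noindent\textbf{Signatures.} Let $\omega=\Theta(\log n)$ be a power of two. The \emph{inner code} of a cell is its set $N(I)$ followed, if its length exceeds one, by the inner codes of its two halves. For a cell of length $\omega$, this is
\[\sum_{k\le\log\omega}\Oh\bigl((k+1)\,\omega/2^k\bigr)=\Oh(\omega)\]
bits. We choose $\omega\le\log n$ so that it is at most $\frac14\log n$ bits. The \emph{signature} of such a cell consists of its inner code, its starting position modulo $\lambda$, and the sets $N(I)$ for all longer cells $I$ of small level that contain it. The last two items take $\Oh(\kappa^2)$ bits. We store the signatures of all $\Oh(n/\omega)$ cells of length $\omega$.

To compute them, let $\omega_0$ be the largest power of two not exceeding $\min(\omega,\max(1,\frac1{16}\log_\sigma n))$. If $\omega_0=1$, Lemma~\ref{matches} gives the inner code of each cell of length $\omega_0$ in $\Oh(1)$ time. Otherwise, the inner code of $[c\dd c+\omega_0)$ depends only on $T[c-2\omega_0\dd c+3\omega_0)$, which occupies at most $\frac58\log n$ bits. We tabulate the codes of all such strings naively, and process the $\Oh(1)$ cells near the ends of $T$ directly.

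Inner codes of longer cells, up to length $\omega$, are then computed bottom-up. The lists of enclosing cells are computed top-down. Each cell needs one application of Lemma~\ref{matches} and $\Oh(1)$ word operations. The total time is $\Oh(n/\omega_0)=\Oh(n/\log_\sigma n)$.

\smallskip\noindent\textbf{Records.} We use three tiers.
\begin{enumerate}
\item By Lemma~\ref{short}, the signature of $[c\dd c+\omega)$ determines the record of every subrange of $[c\dd c+\omega]$. We tabulate these records for all signatures and pairs of offsets. All their numbers, labels included, are $\Oh(\lambda)$, so we also keep each of them packed into $\Oh(\kappa^2)$ bits.
\item A \emph{block} consists of $r=\lceil\sqrt{\log n}\rceil$ consecutive cells of length $\omega$. For each block we store the packed records of its $r$ ranges $[c\dd c+\omega]$, in $\Oh(r\kappa^2)=o(\log n)$ bits. A second table maps such a bit string and two cell boundaries to the record of the range between them.
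\item We store the records of the ranges of blocks selected by Lemma~\ref{ranges}. This takes $\Oh(\frac{n}{r\omega}\kappa\log\log n)=o(n/\log n)$ time and words.
\end{enumerate}
Both tables have $\Oh(\sqrt n)$ entries, each computed in $\log^{\Oh(1)}n$ time. Entries for keys that arise from no text are arbitrary. Any range splits into $\Oh(1)$ ranges of the three tiers, and the total space is $\Oh(n/\log n)$ words.
\end{proof}

\section{Internal Shortest Cover Queries}
Lemma~\ref{store} and Observation~\ref{read} give the lean covers of any one level in constant time. We still have to find out which levels to inspect.

\defproblemq{Cover levels query ($\Levels(S)$)}{A factor $S=T[i\dd j]$}{The bit mask of the levels in which $S$ has a lean cover}

\subsection{Small Levels}
\begin{lemma}\label{small}
With $n^{o(1)}$ additional preprocessing time and space, the small levels of $\Levels(S)$ are found in $\Oh(1)$ time.
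\end{lemma}
\begin{proof}
Split $[i\dd j]$ by Lemma~\ref{store}(a). By Lemma~\ref{compose}, the $\Oh(1)$ sketches determine the set of triples $(x-i,z-j,\ell)$ with $(x,z,\ell)\in R_k(i,j)$, for every small $k$. Bit $k$ is set exactly when this set contains a triple $(0,1-\ell,\ell)$. The sketches have $\Oh(\kappa^2)$ bits in total. We tabulate the mask for all $2^{\Oh(\kappa^2)}=n^{o(1)}$ possibilities by brute force.
\end{proof}

\subsection{Large Levels}
Let $L$ be the largest power of two not exceeding $|S|$. We may assume that $L\ge\lambda$, and only levels $k\in[\kappa\dd\log L]$ matter. Choose a multiple $m$ of $L$ in $[i\dd j]$. Both $i$ and $j$ are within distance $2L$ of $m$. We build a separate structure for each pair $(L,m)$. Below, $\tilde\Oh$ hides a factor $\log^{c}n$, where $c$ is an absolute constant that does not depend on $\gamma$.

Let $i_k$ be $i$ rounded up to a multiple of $2^k$, and let $j_k$ be $j$ rounded down to one. Then $i\le i_k\le m\le j_k\le j$. Each of $i_\kappa$ and $j_\kappa$ has $\Oh(L/\lambda)$ possible values, and they determine all $i_k$ and $j_k$, respectively. Define
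\begin{align*}
F_k^-(i)&=\{(z,\ell):(x,z,\ell)\in R_k(i_k,m)\text{ for some }x\},\\
F_k^+(j)&=\{(z,\ell):(z,z',\ell)\in R_k(m,j_k)\text{ for some }z'\}.
\end{align*}
These sets describe the lean factors around $m$ whose occurrences cover $[i_k\dd m]$ and $[m\dd j_k]$, respectively. In the coordinates $(z,z+\ell)$, each is a union of $\Oh(1)$ regions.

\begin{lemma}\label{criterion}
The factor $S$ has a lean cover of length $\ell$ and level $k$ if and only if there is $(z,\ell)\in F_k^-(i)\cap F_k^+(j)$ such that $T[z\dd z+\ell)$ is a prefix and a suffix of $S$.
\end{lemma}
\begin{proof}
As $\ell\ge2^k$, the prefix of $S$ of length $\ell$ contains position $i_k$, and the suffix contains $j_k$. Given a cover, let $z$ be the start of an occurrence within $S$ that contains $m$.

Conversely, occurrences in $T$ cover $[i_k\dd j_k]$, and the prefix and suffix occurrences cover the rest of $S$. An occurrence that sticks out of $S$ is not needed, since its part inside $S$ lies in the prefix or suffix occurrence.
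\end{proof}

We call the sequence $(F_k^-(i))_k$ the \emph{left version} of the query and $(F_k^+(j))_k$ its \emph{right version}.

\begin{lemma}[Versions]\label{versions}
For fixed $(L,m)$ there are $\tilde\Oh(L^{2/3})$ versions. In $\tilde\Oh(L/\lambda)$ time we can list them and assign to every $i_\kappa$ and $j_\kappa$ the number of its version.
\end{lemma}
\begin{proof}
By Lemma~\ref{compose}, $F_k^-(i)$ can only shrink as $i$ decreases. It has $\Oh(4^k)$ elements, and $i_k$ takes $\Oh(L/2^k)$ values. So the number of changes is
\[\Oh(\min(4^k,L/2^k))=\Oh\bigl((4^k)^{1/3}(L/2^k)^{2/3}\bigr)=\Oh(L^{2/3}).\]
Summing over $k$ bounds the number of left versions. We compute the sets for all $i_\kappa$ and $k$ by Lemma~\ref{store}, and compare consecutive ones by Lemma~\ref{presburger}. Right versions are symmetric.
\end{proof}

It remains to handle the prefix and suffix conditions in Lemma~\ref{criterion}. Split $[\kappa\dd\log L]$ into at most twelve \emph{bands} of at most $\lceil\frac1{12}\log L\rceil$ consecutive levels. A query treats each band separately. The lengths in a band lie in $[\theta\dd2\theta L^{1/12})$, where $\log\theta$ is its lowest level.

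\begin{lemma}[Moving the endpoints]\label{proxy}
After $\tilde\Oh(L/\lambda)$-time preprocessing for $(L,m)$, the following takes $\Oh(1)$ time for any query and band. We either report that $S$ has no lean cover in the band, or find a length $\ell^*$ in the band and integers $i^*,j^*$ within distance $2\theta L^{1/12}$ of $m$ such that:
\begin{enumerate}[(a)]
\item no lean cover of $S$ in the band is longer than $\ell^*$;
\item $T[i^*\dd i^*+\ell^*)=T[i\dd i+\ell^*)$ and $T[j^*-\ell^*\dd j^*)=T[j+1-\ell^*\dd j]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Among the links $(i,z,\ell)\in R_k(i_\kappa,m)$ with $k$ in the band, take one with the greatest length $\ell^-$, and put $i^*=z$. Among the links $(z,j+1-\ell,\ell)\in R_k(m,j_\kappa)$ with $k$ in the band, take one with the greatest length $\ell^+$, and put $j^*=z+\ell^+$. Every lean cover of $S$ in the band gives a link of each kind. So if either kind is absent there is no such cover, and otherwise $\ell^*=\min(\ell^-,\ell^+)$ is as required.

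To find the first link, note that the first coordinates of the triples in a piece form an interval. For each $i_\kappa$, we put the endpoints of these $\Oh(\log n)$ intervals, over all levels in $[\kappa\dd\log L]$, in a fusion tree. For each resulting elementary interval we store the mask of the levels whose intervals contain it. One search for $i$ then gives the highest suitable level in the band. Lemmas~\ref{store} and~\ref{presburger} give the longest link of that level. The second link is found symmetrically.
\end{proof}

\begin{lemma}\label{large}
With $\Oh(n/\log n)$ additional preprocessing time and words, the large levels of $\Levels(S)$ are found in $\Oh(1)$ time.
\end{lemma}
\begin{proof}
\textbf{Data structure.} Fix $(L,m)$ and a band. There are $\Oh(L^{1/6})$ pairs $(I,J)$ of cells of length $\theta$ that can contain $i^*$ and $j^*$. Fix such a pair and a level $k$ of the band, and let $W=(m-2^{k+1}\dd m]$. As $\theta\le2^k$, Lemma~\ref{matches} gives $\Oh(1)$ pieces for each of the following sets of level $k$:
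\begin{itemize}
\item the matches $(x,z,\ell)$ with $x\in I$ and $z\in W$;
\item the matches $(z,z',\ell)$ with $z\in W$ and $z'+\ell\in J$.
\end{itemize}
A \emph{candidate} is a pair of pieces, one of each kind. Number the candidates of each level from $1$ to at most $K'=\Oh(1)$. Given $(i^*,j^*)\in I\times J$, a candidate with shifts $s,s'$ \emph{proposes} the pair $(z,\ell)$ defined by
\[z=i^*+s,\qquad z+\ell=j^*-s'.\]
It is \emph{valid} if $(i^*,z,\ell)$ and $(z,z+s',\ell)$ lie in its two pieces. The valid candidates propose exactly the pairs $(z,\ell)$ of level $k$, with $z\in W$, for which
\begin{equation}\label{three}
T[i^*\dd i^*+\ell)=T[z\dd z+\ell)=T[j^*-\ell\dd j^*)\quad\text{and this string is lean.}
\end{equation}

Now also fix a left version. Consider the condition ``this candidate is valid and its proposal belongs to $F_k^-$''. It is a Boolean combination of $\Oh(1)$ bounds on $z$, $z+\ell$ and $\ell$, that is, on $i^*$, $j^*$ and $j^*-i^*$. Collect the $\Oh(\log n)$ thresholds of all candidates and levels of the band in three fusion trees. For each triple of ranks store $K'$ masks, where bit $k$ of the $e$th mask says whether candidate $e$ of level $k$ satisfies the condition. Build the same kind of table for each right version, with the same numbering of candidates.

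Each table takes $\tilde\Oh(1)$ time and space. Left and right versions have separate tables, so the number of tables is $\tilde\Oh(L^{1/6}\cdot L^{2/3})$. Including Lemmas~\ref{versions} and~\ref{proxy}, the cost for $(L,m)$ is
\[\tilde\Oh(L^{5/6}+L/\lambda)=\tilde\Oh(L/\lambda^{1/6}).\]
There are $\Oh(n/L)$ choices of $m$ for each of the $\Oh(\log n)$ values of $L$. The total is $\tilde\Oh(n/\lambda^{1/6})$, which is $\Oh(n/\log n)$ for a sufficiently large constant $\gamma$.

\smallskip\noindent\textbf{Queries.} For each band apply Lemma~\ref{proxy}, and let $k^*$ be the level of $\ell^*$. The levels of the band above $k^*$ contain no lean cover. Level $k^*$ is tested by Lemma~\ref{store} and Observation~\ref{read}.

For the lower levels, look up the masks of $(i^*,j^*)$ for the left and the right version of the query. Take the bitwise AND of the two $e$th masks, and then the OR over $e$. Bit $k$ of the result is set exactly when some $(z,\ell)\in F_k^-(i)\cap F_k^+(j)$ satisfies~\eqref{three}. For $k<k^*$ we have $\ell<2^{k^*}\le\min(\ell^*,|S|)$. By Lemma~\ref{proxy}(b), the equalities in~\eqref{three} then say that $T[z\dd z+\ell)$ is a prefix and a suffix of $S$. By Lemma~\ref{criterion}, these bits are correct.
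\end{proof}

The shortest cover is lean, so it lies in the lowest level of $\Levels(S)$. Lemmas~\ref{store}, \ref{small} and~\ref{large}, with Observation~\ref{read}, give the following.

\begin{theorem}\label{shortest}
After $\Oh(n/\log_\sigma n)$-time preprocessing, a structure of $\Oh(n)$ bits answers $\Levels$ and $\shcov$ queries in $\Oh(1)$ time, without access to $T$.
\end{theorem}

\section{Internal All Covers Queries}
\subsection{Recovering Periodic Covers}
The covers that are not lean are determined by the labels. The idea that the shortest periodic stretch limits a sequence of periodic covers appears in~\cite{IQQ}, and in terms of groups of occurrences in~\cite{RZ}. We prove the form that we need.

Let $C$ be a lean cover of $S=T[i\dd j]$ of length $\ell$. Let $(p,f,\mu,g)$ be the label of the link $(i,j+1-\ell,\ell)$, and let $\nu=\min(f,\mu,g)$. Put $A(C)=\{\ell,\ell+p,\dots,\ell+\nu\}$, which is $\{\ell\}$ if $\nu=0$.

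\begin{lemma}\label{periodic}
The sets $A(C)$, over the lean covers $C$ of $S$, partition $\allcov(S)$. If $C'$ is a lean cover longer than $C$, then $|C'|>\max A(C)$. There are at most $3\rho(S)$ lean covers.
\end{lemma}
\begin{proof}
The \emph{stretch} of a group is the factor covered by its occurrences. Suppose that $\nu>0$, so that $p=\per(C)\le\ell/2$. Every stretch starts with $C$, has period $p$, and has length at least $\ell+\nu$ and congruent to $\ell$ modulo $p$. So each prefix of $S$ with length in $A(C)$ covers all the stretches, and hence covers $S$.

A cover with length in $(\ell\dd\ell+\nu]$ is a suffix of $S[0\dd\ell+\nu)$ that starts with $C$. Its length is therefore congruent to $\ell$ modulo $p$, so it is at least $3p$. Such a cover is not lean. This proves the second statement and the disjointness of the sets.

Now let $D$ be a cover that is not lean, and let $q=\per(D)$. Let $C$ be its prefix whose length $\ell\in[2q\dd3q)$ is congruent to $|D|$ modulo $q$. Then $\per(C)=q$, so $C$ is lean. It covers $D$, and hence $S$.

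Two stretches of $C$ overlap by fewer than $q$ positions. Otherwise their union would have period $q$, and their occurrences would form one group. As every stretch has length at least $2q$, its $q$th position belongs to no other stretch. An occurrence of $D$ is a union of occurrences of $C$ from a single group. The occurrence of $D$ covering the $q$th position of a stretch therefore lies in that stretch. So every span is at least $|D|-\ell$, and $|D|\in A(C)$.

Finally, take an arithmetic sequence with difference $d$ contained in $\allcov(S)$. From its fourth term on, the corresponding covers have period $d$ and length greater than $3d$. So it contains the lengths of at most three lean covers.
\end{proof}

\subsection{Main Query Algorithm}
\begin{theorem}\label{main}
Given a packed text $T$ of length $n$ over $[0\dd\sigma)$, with $\sigma\le n^{\Oh(1)}$, we can deterministically construct in $\Oh(n/\log_\sigma n)$ time a structure of $\Oh(n)$ bits. Without access to $T$, it returns for any factor $S$:
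\begin{enumerate}[(a)]
\item $\shcov(S)$, in $\Oh(1)$ time;
\item $\allcov(S)$, as at most $3\rho(S)$ disjoint arithmetic sequences in increasing order, in $\Oh(1)$ time per sequence;
\item the largest element of $\allcov(S)$ not exceeding a given $\ell$, if there is one, in $\Oh(1)$ time.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) is Theorem~\ref{shortest}. For (b), visit the set bits of $\Levels(S)$ in increasing order. Each gives between $1$ and $K$ lean covers $C$, with their labels, in $\Oh(1)$ time. We output the sets $A(C)$, which is correct by Lemma~\ref{periodic}.

For (c), find the longest lean cover $C$ with $|C|\le\ell$. It lies in the level of $\ell$ or in the nearest lower level of $\Levels(S)$. By Lemma~\ref{periodic}, the answer is the largest element of $A(C)$ not exceeding $\ell$.
\end{proof}

Part (c) tests whether $\ell$ is the length of a cover. With $\ell=|S|-1$ it gives the longest proper cover.

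\begin{proposition}\label{lower}
A structure answering $\shcov$ queries without access to the text needs $\Omega(n)$ bits in the worst case. Constructing it takes $\Omega(n/\log_\sigma n)$ time.
\end{proposition}
\begin{proof}
We have $\shcov(T[i\dd i+1])=1$ exactly when $T[i]=T[i+1]$. So binary texts give $2^{n-1}$ different sets of answers. On the text $0^n$ the construction must read every word of the input, since changing any letter changes an answer.
\end{proof}

\subsection{Dynamic Texts}
The dynamic strings structure of Gawrychowski et al.~\cite{GKKLS} supports splitting, concatenation and LCE queries in $\Oh(\log N)$ time with high probability, where $N$ is the total length of the stored strings. Duyster and Kociumaka~\cite{DK} added IPM queries within the same bound. An edit amounts to $\Oh(1)$ splits and concatenations. We also maintain the reversed text, for common suffixes.

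\begin{theorem}\label{dynamic}
Consider an initially empty text that undergoes $n^{\Oh(1)}$ insertions, deletions and substitutions of letters, and whose length never exceeds $n$. Each edit, and each $\shcov$ or $\allcov$ query on a factor of the current text, can be processed in $\Oh(\log^2n)$ time with high probability.
\end{theorem}
\begin{proof}
For each level $k\le\log n$, with $\tau=2^k$, divide $[0\dd|T|+\tau]$ into segments $[a\dd b]$ with $\tau\le b-a\le3\tau$, where consecutive segments share an endpoint. These are the leaves of a balanced binary tree. A node with range $[a\dd b]$ stores $b-a$ and $R_k(a,b)$, with positions relative to $a$. By Lemmas~\ref{matches}, \ref{compose} and~\ref{short}, the summary of any range of length $\Oh(\tau)$ costs $\Oh(1)$ LCE and IPM queries.

An edit changes the length of at most one segment, by one. We restore the length bounds with $\Oh(1)$ splits and merges of segments. The summary of $[a\dd b]$ depends only on the part of the text in $[a-2\tau\dd b+2\tau]$, so $\Oh(1)$ leaves need recomputing. Updating their ancestors and rebalancing the tree takes $\Oh(\log n)$ compositions.

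For a query, $R_k(i,j)$ is a composition of $\Oh(\log n)$ stored summaries and those of at most two partial segments. Observation~\ref{read} and Lemma~\ref{periodic} then give the answer. Both operations take $\Oh(\log n)$ time on each of the $\Oh(\log n)$ levels.
\end{proof}

\section{Final Remarks}
Theorem~\ref{main} determines the space, construction time and query time of internal quasiperiod queries up to constant factors. Our constants are large, mainly because normalization uses quantifier elimination, and we make no claim of practicality. We do not know whether the dynamic bound is optimal.

\medskip\noindent\textbf{Open problem.}

\noindent Can the shortest cover of a fully dynamic text be maintained in $\Oh(\log n)$ time per edit?

\end{document}
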